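# A short elementary proof of the Kosov–Temlyakov theorem on discretization of the uniform norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosov and Temlyakov proved that the uniform norm on an $N$-dimensional space of continuous functions can be discretized with $O(n\log n)$ points, where $n=N(M+N)$, with a loss proportional to the error of best constrained $M$-term bilinear approximation of the Dirichlet kernel. The known proofs rest on a two-sided discretization theorem for arbitrary subspaces of $L_1$. We give a direct, self-contained proof that needs only $20n$ points. The points are chosen greedily, using the volume of a polytope as a potential.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be compact, let $\mu$ be a Borel probability measure on $\Omega$, and write $\|\cdot\|_q$ for the $L_q(\mu)$ norm. For a compact set or a finite tuple $Z$ in $\Omega$, put $\|f\|_Z=\max_{x\in Z}|f(x)|$, and let $\|f\|_\infty=\|f\|_\Omega$.

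Let $X\subset C(\Omega)$ be an $N$-dimensional space with a $\mu$-orthonormal basis $u_1,\dots,u_N$. As in [KT, Section 3], functions are real unless stated otherwise. The Dirichlet kernel of $X$ is $D(x,y)=\sum_{j=1}^N u_j(x)u_j(y)$. For an integer $M\ge0$, set
$$
\sigma_M=\inf_W\ \sup_{x\in\Omega}\|D(x,\cdot)-W(x,\cdot)\|_1 .
$$
The infimum is over all $W(x,y)=\sum_{i=1}^M w_i(x)v_i(y)$, with $w_i\in C(\Omega)$ and $v_i\in L_1(\mu)$, such that $\int W(x,y)f(y)\,d\mu(y)=0$ for all $x\in\Omega$ and $f\in X$.

**Theorem 1.** *For every $M\ge0$ there is a set $\xi\subset\Omega$ of at most $20N(M+N)$ points such that*
$$
\|f\|_\infty\le 32\,\sigma_M\,\|f\|_\xi\qquad\text{for all } f\in X .
$$

### Previous results

Put $n=N(M+N)$. The main theorem of Kosov and Temlyakov [KT, Theorem 3.3] is this statement with $C_1n\log n$ points (for $n\ge 2$), an absolute constant $C_2$ in place of $32$, and the extra assumption $1\in X$.

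Their proof has two parts. A short argument of Kashin, Konyagin and Temlyakov [KKT, Theorem 2.1] reduces the problem to two-sided weighted $L_1$ discretization on the span of the products $u_jf$ and $v_if$, $f\in X$. This span has dimension at most $n$. The hard part is the $L_1$ discretization, for which the following results are available.

- A change of density and a net argument give $O(n^2)$ points (Schechtman [S]). This is too many.
- The bound $O(n\log n)$ goes back to Talagrand [T]; see also Cohen and Peng [CP]. The version used in [KT] is due to Dai, Kosov and Temlyakov [DKT]. These proofs use Lewis's change of density and estimates for suprema of random processes.
- Reis and Rothvoss [RR] recently obtained $O(n)$ points. Their proof combines an inclusion estimate for random zonotopes, a volume bound for the symmetric part of a convex body, and iterated partial colouring. Dai and Kosov [DK] gave another proof, using a Kadison–Singer-type selector theorem and the Lovász local lemma.

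In particular, the order $O(n)$ in Theorem 1 already follows from [KKT] and [RR].

### What is new

The contribution is the proof, which also gives explicit constants and does not use $1\in X$. It avoids both the product space and $L_1$ discretization. It needs no concentration inequality, net, chaining, Lewis density or discrepancy theorem. Apart from basic facts about polytopes and integrals, it uses only Cramer's rule and Carathéodory's theorem.

There are two steps. First, the kernel provides at most $M+N$ random points that control $\|f\|_\infty$ *in expectation*, for each $f$ separately. Second, Proposition 4 turns any random $r$-tuple with this property into $20Nr$ fixed points that work for all $f$ at once. To my knowledge, this proposition and its proof are new.

Several ideas come from elsewhere. Densities built from an Auerbach basis are standard in this subject; compare [S]. Starting from a configuration of maximal volume is the idea behind Fekete points. Lemma 3 consists of classical inequalities for the first mixed volume (see [Sch] for background), which we prove directly. The greedy process is a geometric relative of the lower barrier of Batson, Spielman and Srivastava [BSS]. Volumes of Minkowski differences were used for sparsification, in a different way, in [RR].

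Section 2 contains the entire proof. Section 3, which is not needed for Theorem 1, gives short proofs of two other theorems of [KT].

## 2. Proof of Theorem 1

### 2.1. A random tuple

**Lemma 2.** *Let $V\subset L_1(\mu)$ be a subspace of dimension $r\ge1$. There is a random tuple $Y\in\Omega^r$ such that*
$$
\int|fg|\,d\mu\le\frac{e}{e-1}\,\|g\|_1\ \mathbb E\|f\|_Y
\qquad\text{for all } g\in V,\ f\in C(\Omega).
$$

*Proof.* Fix coordinates on $V$, and choose $g_1,\dots,g_r\in V$ of $L_1$ norm one that maximize $|\det(g_1,\dots,g_r)|$. Let $Y_1,\dots,Y_r$ be independent, where $Y_i$ has distribution $|g_i|\,d\mu$.

We may assume $\|g\|_1=1$. By Cramer's rule and maximality, $g=\sum c_ig_i$ with $|c_i|\le1$. For a Borel set $B$, put $p_i=\mathbb P(Y_i\in B)$ and $s=\int_B|g|\,d\mu$. Then $s\le\sum p_i$ and $s\le1$. Hence
$$
\mathbb P(\text{some }Y_i\in B)=1-\prod_i(1-p_i)\ge1-e^{-s}\ge(1-e^{-1})\,s,
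$$
where the last step uses concavity on $[0,1]$. Take $B=\{|f|>\tau\}$ and integrate over $\tau>0$. ∎

### 2.2. Adding and subtracting a convex set

For a compact convex set $K\subset\mathbb R^N$, let $|K|$ be its volume and $h_K(a)=\max_{z\in K}\langle a,z\rangle$ its support function.

Let $A\subset\mathbb R^N$ be a convex polytope with nonempty interior, with facets $F$ and outer unit normals $n_F$. The Minkowski difference
$$
A\ominus K=\{x: x+K\subset A\}=\{x:\ \langle x,n_F\rangle+h_K(n_F)\le h_A(n_F)\text{ for all }F\}
$$
is again a polytope, possibly empty. Put
$$
S_A(K)=\sum_F\operatorname{vol}_{N-1}(F)\,h_K(n_F).
$$
When $N=1$, the facets are the two endpoints and $\operatorname{vol}_0(F)=1$.

**Lemma 3.** *If $0\in K$, then*
$$
|A+K|\ge|A|+S_A(K)\qquad\text{and}\qquad|A\ominus K|\ge|A|-S_A(K).
$$

*Proof.* For each facet choose $z_F\in K$ with $\langle z_F,n_F\rangle=h_K(n_F)$. Each of the two prisms $F\pm[0,1]z_F$ has volume $\operatorname{vol}_{N-1}(F)\,h_K(n_F)$.

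For the first inequality, let $F^\circ$ denote the relative interior of $F$. The prisms $F^\circ+(0,1]z_F$ with $h_K(n_F)>0$ lie in $(A+K)\setminus A$, so it suffices to show that they are disjoint. Suppose $a+sz_F=b+s'z_G$, where $a\in F^\circ$, $b\in G^\circ$ and $s\ge s'>0$. Then
$$
\langle b-a,n_F\rangle=s\,h_K(n_F)-s'\langle z_G,n_F\rangle\ge0 .
$$
Since $b\in A$, this forces $b\in F$. Since $b\in G^\circ$, we get $G=F$.

For the second inequality, let $x\in A\setminus(A\ominus K)$. Take the largest $s\in[0,1)$ with $x+sK\subset A$. By maximality, $\langle x,n_F\rangle+s\,h_K(n_F)=h_A(n_F)$ for some $F$, and so $x+sz_F\in F$. Thus the prisms $F-[0,1]z_F$ cover $A\setminus(A\ominus K)$. ∎

### 2.3. From a random tuple to fixed points

**Proposition 4.** *Let $\lambda>0$, and let $Y\in\Omega^r$ be a random tuple such that $\|f\|_\infty\le\lambda\,\mathbb E\|f\|_Y$ for every $f\in X$. Then there is a set $\xi$ of at most $20Nr$ points such that $\|f\|_\infty\le20\lambda\|f\|_\xi$ for every $f\in X$.*

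*Proof.* Write $u=(u_1,\dots,u_N):\Omega\to\mathbb R^N$. For a compact set or tuple $Z$ in $\Omega$, let
$$
K(Z)=\operatorname{conv}\{\pm u(x):x\in Z\}.
$$
If $f=\langle a,u\rangle$, then $h_{K(Z)}(a)=\|f\|_Z$. Put $L=\lambda^{-1}K(\Omega)$. Our goal is $L\subset20K(\xi)$. The hypothesis says that $h_L\le\mathbb E\,h_{K(Y)}$. Therefore, for every polytope $A$ as above,
$$
S_A(L)\le\mathbb E\,S_A(K(Y)).\tag{1}
$$

**The start.** Call an element of $\Omega^r$ a *block*. We will choose blocks $y^1,y^2,\dots$, and we write $P_k=K(y^1\cup\dots\cup y^k)$. Choose the first $N$ blocks to maximize $v=|P_N|$. The maximum exists by compactness, and $v>0$ because $u(\Omega)$ spans $\mathbb R^N$.

However the later blocks are chosen,
$$
|P_k|\le\binom kN v\qquad(k\ge N).\tag{2}
$$
Indeed, each point of $P_k$ lies on a segment from $0$ to a facet. By Carathéodory's theorem, each point of a facet is a convex combination of at most $N$ vertices, and these come from at most $N$ blocks. So $P_k$ is covered by the $\binom kN$ polytopes $K(y^{i_1}\cup\dots\cup y^{i_N})$, each of volume at most $v$.

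**The process.** We maintain an origin-symmetric convex polytope $A$ and integers $k\ge N$, $t\ge0$ such that
$$
A+tL\subset kP_k,\qquad |A|\ge(3/2)^{k-N}\,2^{-t}\,N^Nv.\tag{3}
$$
Initially $A=NP_N$, $k=N$ and $t=0$. Each step is one of the following two moves.

- *Subtract.* If $S_A(L)\le|A|/2$, replace $A$ by $A\ominus L$ and $t$ by $t+1$. By Lemma 3, at least half of the volume remains. The inclusion in (3) persists because $(A\ominus L)+L\subset A$.

- *Add.* Otherwise, by (1) there is a block $y^{k+1}$ with $S_A(K(y^{k+1}))>|A|/2$. Replace $A$ by $A+K(y^{k+1})$ and $k$ by $k+1$. By Lemma 3, the volume grows by a factor of at least $3/2$. The inclusion in (3) persists because $kP_k+K(y^{k+1})\subset(k+1)P_{k+1}$.

Both moves preserve symmetry and (3). Since $0\in A$ and $0\in L$, we always have
$$
tL\subset kP_k\qquad\text{and}\qquad A\subset kP_k.\tag{4}
$$
As $P_k\subset\lambda L$, the first inclusion gives $t\le k\lambda$. So the process reaches $k=20N$ after finitely many steps, and we stop there.

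**The count.** By (2), (3), (4) and the bound $\binom{20N}{N}\le(20e)^N$,
$$
(3/2)^{19N}\,2^{-t}\,N^Nv\ \le\ |A|\ \le\ (20N)^N(20e)^N v .
$$
Since $(3/2)^{19}>2200>2\cdot400e$, it follows that $t\ge N$. Now (4) gives $L\subset20P_{20N}$. Let $\xi$ be the union of the $20N$ blocks. ∎

### 2.4. Conclusion

Let $W$ be admissible in the definition of $\sigma_M$. Put $g_x=D(x,\cdot)-W(x,\cdot)$ and $\Lambda=\sup_x\|g_x\|_1$. Then
$$
f(x)=\int f g_x\,d\mu\qquad(f\in X,\ x\in\Omega).\tag{5}
$$
This gives $\|f\|_\infty\le\Lambda\|f\|_\infty$, so $\Lambda\geq 1$ for every $W$, and hence $\sigma_M\ge1$. Since $e/(e-1)<8/5$, we can fix $W$ with $\frac e{e-1}\Lambda\le\frac85\sigma_M$.

All the functions $g_x$ lie in $V=\operatorname{span}\{u_1,\dots,u_N,v_1,\dots,v_M\}$, which has dimension $r\le M+N$. By (5) and Lemma 2, there is a random $Y\in\Omega^r$ such that
$$
\|f\|_\infty\le\tfrac85\,\sigma_M\,\mathbb E\|f\|_Y\qquad(f\in X).
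$$
Proposition 4 with $\lambda=\frac85\sigma_M$ proves Theorem 1. ∎

## 3. Two companion results

This section reproves Theorems 2.3 and 4.2 of [KT]. The theorems of [KT] under entropy assumptions are not treated here.

### 3.1. The Christoffel-weighted bound

Theorem 2.3 of [KT] gives $O(N)$ points such that $|f(x)|\le Cw(x)\|f\|_\xi$, where $w=(\sum_j|u_j|^2)^{1/2}$. Its proof invokes a two-sided $L_2$ discretization theorem. The process of Section 2.3, with determinants in place of volumes, proves it directly. Barrier methods give better constants; see [BSS, CDKU].

**Proposition 5.** *Let $X$ be real or complex. There is a tuple $\xi=(x_1,\dots,x_{12N})$ such that, for all $f\in X$ and $x\in\Omega$,*
$$
\|f\|_2^2\le\frac1N\sum_{j=1}^{12N}|f(x_j)|^2\qquad\text{and}\qquad|f(x)|\le\sqrt{12}\,w(x)\,\|f\|_\xi .
$$

*Proof.* Regard $u$ as a column vector, so that $\int uu^*\,d\mu=I$. Put $G_k=\sum_{j\le k}u(x_j)u(x_j)^*$, and choose $x_1,\dots,x_N$ to maximize $v=\det G_N>0$. By the Cauchy–Binet formula, $\det G_k\le\binom kNv$ for any later choices.

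Starting from $k=N$ and $t=0$, we keep $A=G_k-tI$ positive definite.

- If $\operatorname{tr}A^{-1}\le1/2$, increase $t$ by one. The eigenvalues $\alpha_i$ of $A$ are at least $2$, so $A-I$ is positive definite, and $\det(A-I)/\det A=\prod(1-\alpha_i^{-1})\ge1-\sum\alpha_i^{-1}\ge1/2$.
- Otherwise $\int u^*A^{-1}u\,d\mu=\operatorname{tr}A^{-1}>1/2$. Add a point $x_{k+1}$ at which $u^*A^{-1}u>1/2$. This multiplies $\det A$ by $1+u^*A^{-1}u>3/2$.

Positive definiteness bounds $t$ for each $k$, so we reach $k=12N$. At that moment
$$
(3/2)^{11N}2^{-t}v\le\det A\le\det G_{12N}\le(12e)^Nv .
$$
Since $(3/2)^{11}>24e$, we get $t\ge N$. Thus $G_{12N}-NI$ is positive definite, which gives the first inequality. The second follows from $|f(x)|\le w(x)\|f\|_2$. ∎

### 3.2. Random points under a Nikol'skii inequality

Theorem 4.2 of [KT] is the following statement for $q\ge2$ and $m\ge c\,\delta^{-2}q^2H^qN$. It is proved there by symmetrization and Dudley's entropy bound. We record that the standard single-net argument (compare [S]) suffices and needs fewer points. No novelty is claimed for this argument.

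**Proposition 6.** *Let $q\ge1$ and $\delta\in(0,1)$, and suppose $\|f\|_\infty\le H\|f\|_q$ on $X$. Let $x_1,\dots,x_m$ be independent with distribution $\mu$, where*
$$
m\ge48H^q\big(N\ln(13q)+\ln(2/\delta)\big).
$$
*Then, with probability at least $1-\delta$,*
$$
\tfrac12\|f\|_q^q\le\frac1m\sum_{j=1}^m|f(x_j)|^q\le\tfrac32\|f\|_q^q\qquad\text{for all }f\in X.
$$
*For complex $X$, replace $N$ by the real dimension $2N$.*

*Proof.* Let $\rho(f)=(\frac1m\sum_j|f(x_j)|^q)^{1/q}$ and $\eta=1/(6q)$. The unit sphere of $(X,\|\cdot\|_q)$ has an $\eta$-net of size at most $(1+2/\eta)^N\le(13q)^N$.

For $f$ on this sphere, the variables $|f(x_j)|^q$ are independent, have mean $1$, and lie in $[0,H^q]$. Chernoff's bound gives $\mathbb P(|\rho(f)^q-1|>1/4)\le2e^{-m/(48H^q)}$. So with probability at least $1-\delta$ we have $3/4\le\rho^q\le5/4$ on the whole net.

Assume this event, and let $T$ be the maximum of the seminorm $\rho$ on the sphere. Then $T\le(5/4)^{1/q}+\eta T$, so $T^q\le\frac54(1-q\eta)^{-1}=\frac32$. For every $f$ on the sphere,
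$$
\rho(f)\ge(3/4)^{1/q}-\eta T\ge(3/4)^{1/q}(1-2\eta).
$$
Hence $\rho(f)^q\ge\frac34(1-2q\eta)=\frac12$. ∎
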